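\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,latexsym,a4}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ss}{\mathfrak{S}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\Rog}{\mathrm{R}}
\newcommand{\opa}{\mathsf{a}}
\newcommand{\opb}{\mathsf{b}}
\newcommand{\Dim}{\noindent{\it Proof.} }
\newcommand{\cvd}{\hfill$\Box$\medskip}

\title{Quantum Hyperbolic Invariants Of $3$-Manifolds\\ Without Phase Ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
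\noindent Let $W$ be a closed oriented $3$-manifold, $L$ a non-empty link in $W$, and $\rho$ a flat $PSL(2,\C)$-bundle on $W$. The quantum hyperbolic invariants $H_N(W,L,\rho)$ of Baseilhac and Benedetti are defined for odd $N$, and only up to roots of unity. We show that a framing of $L$ removes the whole ambiguity. For every $N\geq 2$ we construct a state sum $Z_N(W,L,\rho)\in\C$ which is an exact invariant. For odd $N$ it singles out one complex number in the class $H_N(W,L,\rho)$. For even $N$ the decorations that it requires exist exactly when $w_2(\rho)$ is dual to $L$. The new ingredient is a connection on $TW$, built from the charges, whose real valued Chern--Simons invariant cancels the anomaly.
\end{abstract}

\section{Introduction}

Starting from Kashaev's cyclic $6j$-symbols \cite{K}, Baseilhac and Benedetti \cite{BB1} associated a state sum $H_N(W,L,\rho)$ to every odd integer $N>1$ and every triple $(W,L,\rho)$. Here $W$ is a closed oriented $3$-manifold, $L\subset W$ is a non-empty link, and $\rho$ is a conjugacy class of representations $\pi_1(W)\to PSL(2,\C)$. Their main theorem \cite[Th.~4.14]{BB1} says that $H_N$ is an invariant up to sign and $N$-th roots of unity. Thus only $K_N=H_N^{2N}$ is a number. They asked whether this ambiguity is really present, and whether some extra structure on $(W,L)$ controls it \cite[Rem.~4.30]{BB1}.

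The sign was later fixed in \cite{BB3}, where the remaining phase is named as one of the two main open issues of the theory. The categorical construction of Geer, Kashaev and Turaev \cite{GKT} also has a phase ambiguity, and the recent paper \cite{BBA} still works modulo roots of unity.

The closest exact result is due to McPhail-Snyder \cite{MS1}. Using holonomy $R$-matrices, he defines for all $N\geq 2$ invariants of framed links in $S^3$, with a flat connection on the complement, that have no phase ambiguity. He expects them to agree with the quantum hyperbolic invariants (QHI) up to an $N$-th root of the Chern--Simons invariant, and he leaves other $3$-manifolds open. At the local level, Garoufalidis and Kashaev \cite{GK} showed that a cyclic dilogarithm times a suitable exponential of the classical one is single valued. Exact pentagon relations are studied in \cite{MS2,Ish}.

These local results leave a global problem. The tetrahedral symmetries produce a phase which depends on the charges. It also appears in the Teichm\"uller TQFT, where Andersen and Kashaev \cite{AK} absorb it in a real number, the {\it level}, added to the triangulation as an independent datum. We show that the level has a canonical value as soon as $L$ is framed. This gives the following results, stated precisely in Subsection \ref{main}.

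\begin{itemize}
\item For every $N\geq 2$ there is a state sum $Z_N(W,L,\rho)\in\C$ which is an invariant of triples with $L$ framed, with no ambiguity. No extra structure on $W$ is needed. A positive twist of the framing multiplies it by $\exp(-2\pi i(N^2-1)/4N)$.
\item For odd $N$ and every triple, $Z_N$ determines an invariant $\widehat H_N(W,L,\rho)\in\C$ with $\widehat H_N^{2N}=K_N$.
\item For even $N$, $Z_N$ is a sum of $|H^1(W;\Z/2)|$ terms if $w_2(\rho)$ is Poincar\'e dual to $[L]$ mod $2$. Otherwise the required decorations do not exist, and the sum is empty.
\end{itemize}

\noindent {\bf Description of the paper.} Section \ref{tri} introduces the decorated triangulations. It relies on the combinatorial results of \cite{BB1} and of Neumann \cite{N1}, and it uses logarithms attached to edges as in Zickert \cite{Z}.

Section \ref{qd} defines the normalized quantum dilogarithms and the basic state sums. The shape of the tensors and the face operators are cyclic versions of those in \cite{AK}. The normalization is a variant of the one in \cite{GK,MS1,MS2}, modified so that it also applies when $\rho$ does not lift to $SL(2,\C)$.

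Section \ref{level} contains the main new step. We read the charges as angles through which a connection on $TW$ turns around the edges. Its Chern--Simons invariant is a real number, thanks to Atiyah's canonical framing \cite{At}. We compute its variation with the charges, and we show by a reflection argument that it is unchanged by symmetric moves. Explicit connections on tetrahedra were used by March\'e \cite{Ma} for the flat bundle $\rho$; ours live on the tangent bundle and are not flat.

Section \ref{inv} states and proves the main theorems. The identities of Section \ref{qd} are proved in the Appendix, by the recurrence and determinant method of Faddeev and Kashaev \cite{FK}.

\section{Decorated triangulations for a triple $(W,L,\rho)$}\label{tri}

We fix an integer $N\geq1$; the value $N=1$ is only auxiliary. We put $d=1$ if $N$ is odd and $d=2$ if $N$ is even. The manifold $W$ is connected and $L$ is framed.

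\subsection{Generalities on triangulations}

A {\it triangulation} $(T,H)$ of $(W,L)$ is what \cite{BB1} calls a distinguished quasi-regular one. Multiple adjacencies are allowed, every edge of $T$ has distinct endpoints, and $H$ is a subcomplex which realizes $L$ and contains all $n_0$ vertices. We put
$$\chi_e=0\ \text{ if } e\in H,\qquad \chi_e=2\ \text{ otherwise.}$$
A {\it move} between such triangulations is one of the following, or its inverse. The $2\to3$ move creates an edge outside $H$. The {\it bubble} move replaces a face containing an edge of $H$ by two tetrahedra glued along three faces, and reroutes that edge through the new vertex.

\begin{prop}\label{conn} {\rm \cite[Prop.~4.20 and 4.23]{BB1}} Triangulations of $(W,L)$ exist, and any two are related by a finite sequence of moves.
\end{prop}

\noindent In \cite{BB1} the moves are performed on spines of a fixed exterior of $L$, so the framing is carried along. We also need a version of a device of Turaev and Viro \cite{TV}.

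\begin{lem}\label{vertex} Let $v$ be a vertex of $T$. There is a sequence of moves in the star of $v$ which creates one vertex $v'$, creates only edges ending at $v'$, and ends at $(T,H)$ with $v'$ in place of $v$. The framing is unchanged.
\end{lem}

\Dim Let $S$ be the link of $v$, and let $n,s\in S$ be the vertices given by the two edges of $H$ at $v$. Each triangle of $S$ has three distinct vertices, so the dual graph is cubic and bridgeless, hence $2$-connected. By \cite{LEC} we can list the triangles as $t_1,\dots,t_m$, with $n\in t_1$ and $s\in t_m$, so that every other triangle is adjacent to an earlier one and to a later one. Then $D_i=t_1\cup\dots\cup t_i$ is a disc for $i<m$.

Let $T_i$ be obtained by replacing the star of $v$ with the cone from $v'$ on $D_i$, the cone from $v$ on the complementary disc, and the join of an edge $vv'$ with $\partial D_i$. Let $H$ run through $n,v',v,s$. A bubble and a $2\to3$ move lead from $T$ to $T_1$. The step from $T_i$ to $T_{i+1}$ is a $2\to3$ move, or a $3\to2$ move which deletes an edge $vy$ with $y\neq s$. A $3\to2$ move and an inverse bubble remove $v$ from $T_{m-1}$. Finally, a homeomorphism of a ball with an arc which is the identity on the boundary preserves linking numbers, hence framings. \cvd

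We order the vertices of $T$ totally. Each tetrahedron $\Delta$ then has vertices $0,1,2,3$ and a sign $*=\pm1$, which is $+1$ if the edges $(01,02,03)$ form a positive basis. The face $F_i$ opposite to $i$ has {\it sign} $(-1)^i*$ in $\Delta$. Each face of $T$ occurs once with each sign. The pairs of edges $\{01,23\}$, $\{12,03\}$, $\{02,13\}$ have {\it types} $0,1,2$.

\subsection{Log-parameters and charges}

A {\it vertex map} is a $\rho$-equivariant map $u$ from the vertices of the universal cover of $T$ to $(\C^2\setminus0)/\pm1$, such that $[xy]=\det(u(x),u(y))\neq0$ on every edge $xy$. Generic equivariant maps have this property. An idealizable cocycle of \cite{BB1} gives a vertex map, by transporting the vector $(0,1)^t$. The moduli of a tetrahedron are
$$w=w_0=\frac{[12][03]}{[02][13]},\qquad w_1=\frac1{1-w}=\frac{[02][13]}{[01][23]},\qquad w_2=\frac{-1}{w_0w_1}.$$
For each edge $e=xy$ choose $\lambda_e$ with $\exp\lambda_e=\pm[xy]$. In each tetrahedron let $\Lambda_j$ be the sum of $\lambda$ over the two edges of type $j$, and put $l_j=\Lambda_{j+1}-\Lambda_{j+2}$, with indices mod $3$. Then $\exp l_j=\pm w_j$.

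As labels of the edges of $\Delta$, the numbers $*\,l(e)$ and $w(e)^*$ do not depend on the ordering. When $e=01$, we have $l_0=(\lambda_{03}-\lambda_{13})-(\lambda_{02}-\lambda_{12})$, a difference of terms attached to $F_2$ and $F_3$. These terms cancel around $e$, and the same happens for $w_0$. Hence
\begin{equation}\label{edge}
\sum_{\Delta\ni e}*\,l(e)=0,\qquad \prod_{\Delta\ni e}w(e)^*=1.
\end{equation}

A {\it charge} $c$ gives each tetrahedron real numbers $c_0,c_1,c_2$, attached to the edges of the corresponding types, such that
$$c_0+c_1+c_2=1,\qquad \sum_{\Delta\ni e}c(e)=\chi_e\quad\text{for every edge } e.$$
Let $J$ be the group of integer labellings with $c_0+c_1+c_2=0$ in each tetrahedron. Let $\partial:J\to\Z^{\rm edges}$ take the sums around the edges. Each edge $e$ defines an element $n_e=-*\partial l/\partial\lambda_e$ of $\ker\partial$. It equals $(0,*,-*)$ on a tetrahedron in which $e=01$.

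\begin{prop}\label{neu} {\rm (1)} $\ker\partial/\langle n_e\rangle\cong H^1(W;\Z/2)$.

\noindent{\rm (2)} An integer function on the edges whose sum at each vertex is zero lies in the image of $\partial$ if and only if its class in $H_1(W;\Z/2)$ vanishes.

\noindent{\rm (3)} An integral charge $c$ has a class $[c]\in H^1(W;\Z/2)$. Integral charges with $[c]=0$ exist, any two differ by an integer combination of the $n_e$, and the condition $[c]=0$ is preserved by the transits defined below.
\end{prop}

\noindent Points (1) and (2) are \cite[Th.~4.2]{N1} for a closed manifold. Point (3) is \cite[Th.~4.7, Prop.~4.8, Lemma 4.10]{BB1}.

Let $\widehat\C$ be the Riemann surface of the triples $\hat w=(w;a,b)$ such that $w\neq0,1$ and
$$a=\log w+i\pi p,\qquad b=\log(1-w)+i\pi q,\qquad p,q\in d\Z.$$
Here and below, logarithms and powers are principal. The parities of $p$ and $q$ are locally constant on $\widehat\C$.

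\begin{defi}{\rm A {\it decorated triangulation} $\Tt$ consists of an ordered triangulation $(T,H)$, a vertex map $u$, logarithms $\lambda$ and an integral charge $c$, such that for every tetrahedron
$$\hat w_\Delta=(w;\ l_0-*i\pi c_0,\ -l_1+*i\pi c_1)\ \in\ \widehat\C .$$}
\end{defi}

\noindent The last condition is empty for odd $N$. For even $N$ it says that $\exp(*l(e)-i\pi c(e))=w(e)^*$ on all edges of all tetrahedra, so it does not depend on the ordering.

An {\it elementary change} at an edge $e$ is
\begin{equation}\label{elem}
\lambda_e\mapsto\lambda_e+i\pi r,\qquad c\mapsto c+r'n_e,\qquad r,r'\in\Z,\quad r+r'\in d\Z .
\end{equation}
For fixed $(T,H,u)$, a {\it class} is a set of decorations $(\lambda,c)$ related by elementary changes. Taking $r'=-r$, we can prescribe $\lambda$ within each class. So by Prop.~\ref{neu} (1) there are either no classes or exactly $|H^1(W;\Z/2)|$ of them. For odd $N$, the condition $[c]=0$ defines one class.

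We will also use the quantity
\begin{equation}\label{E}
\Ee=\sum_\Delta(c_0l_1-c_1l_0)=\sum_\Delta\Lambda_2-\sum_e\chi_e\lambda_e .
\end{equation}
The two sums agree because $c_0l_1-c_1l_0=\Lambda_2-\sum_jc_j\Lambda_j$.

\subsection{Transits}

A {\it transit} is a move between decorated triangulations whose decorations agree on the common vertices, edges and tetrahedra. After reordering the vertices, it has one of two {\it normal forms}.

\medskip

\noindent{\bf The $2\to3$ transit.} The five vertices are distinct. Order them as $0<\dots<4$ so that the new edge is $13$ and all five tetrahedra are positive. This is possible because exchanging $1$ and $3$ reverses all the signs. Let $\Delta^i$ omit the vertex $i$, so that $\Delta^1,\Delta^3$ are replaced by $\Delta^0,\Delta^2,\Delta^4$. Consider the {\it five term relations}
\begin{equation}\label{five}
a_1=a_0+a_2,\quad a_3=a_2+a_4,\quad b_1=b_0-a_4,\quad b_3=b_4-a_0,\quad b_2=b_1+b_3
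\end{equation}
between pairs $(a_i,b_i)$ attached to the $\Delta^i$. The pairs $(l_0,-l_1)$ satisfy them identically in $\lambda$. The pairs $(w,1-w)$ satisfy their multiplicative version. A charge transits exactly when the pairs $(c_0,-c_1)$ satisfy them. For two solutions, substitution gives
\begin{equation}\label{bil}
\sum_{i=0}^4(-1)^ia_ib_i'=a_0a_4'+a_4a_0',\qquad\text{hence}\qquad \sum_{i=0}^4(-1)^i(a_ib_i'-b_ia_i')=0 .
\end{equation}

\noindent{\bf The bubble transit.} The face is $012$, its edge in $H$ is $02$, and the new vertex is $3$. The new tetrahedra $\Delta^\pm$ have signs $\pm$. The conditions at the three new edges read $c^++c^-=(0,0,2)$. Hence $\hat w_{\Delta^+}=\hat w_{\Delta^-}$.

\begin{lem}\label{classes} Transits induce a bijection between the classes on the two sides of a move.
\end{lem}

\Dim Fix $\lambda$ on the larger triangulation. A charge on it transits to a unique charge on the smaller one. This map sends $n_e$ to $n_e$ for an old edge, and to $0$ for a new edge. It sends decorations to decorations. It is onto: we may choose freely, with the required parities, the value $c_0$ on $\Delta^2$, or the triple $c^+$, and then solve for the rest. So it induces a surjection between two sets of classes which are both empty or have the same cardinality. \cvd

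\section{Quantum dilogarithms and basic state sums}\label{qd}

Put $\zeta^t=\exp(2\pi it/N)$ for real $t$, and $\xi=-\zeta^{1/2}$. The function $\gamma(k)=\xi^{k^2}$ is well defined on $\Z/N$, and $\gamma(k+j)=\gamma(k)\gamma(j)\zeta^{kj}$. We need the constants
$$\kappa=\frac{(N+1)^2}{4N},\qquad \mu=\kappa+\frac{N-1}{2N},\qquad\text{which satisfy}\quad \kappa+\mu=\frac{N+3}2,\quad e^{2\pi i\mu}=\zeta^{(N^2-1)/4}.$$
Let $w\notin(-\infty,0]\cup[1,\infty)$. With $x=w^{1/N}$, $y=(1-w)^{1/N}$ and $g_\pm(x)=\prod_{j=1}^{N-1}(1-x\zeta^{\mp j})^{j/N}$, define two functions on $\Z/N$ by
$$\psi_w^+(k)=\frac{g_+(x)}{g_+(1)}\prod_{j=1}^k\frac y{1-x\zeta^j},\qquad
\psi_w^-(k)=\frac{g_-(x)}{g_-(1)}\prod_{j=0}^{k-1}\frac{1-x\zeta^j}y .$$
For $p,q\in d\Z$ the numbers $m=p(N+1)/2$ and $n=q(N+1)/2$ are integers. They define the unitary operators
$$D^\pm_{p,q}\psi(k)=\zeta^{\pm(nk+mn/2)}\,\psi(k+m).$$
Recall the lifted Rogers dilogarithm of \cite{N2}:
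$$\Rog(\hat w)=\mathrm{Li}_2(w)+\tfrac12\log w\log(1-w)-\tfrac{\pi^2}6+\tfrac{i\pi}2\bigl(p\log(1-w)-q\log w\bigr).$$
Its differential is $\frac12(a\,db-b\,da)$.

\begin{defi}{\rm The {\it normalized quantum dilogarithms} are
$$\Psi^\pm(\hat w)=\exp\bigl(\pm2i\kappa\,\Rog(\hat w)/\pi\bigr)\ D^\pm_{p,q}\,\psi^\pm_w .$$}
\end{defi}

\noindent The next three propositions are proved in the Appendix.

\begin{prop}\label{hol} The functions $\Psi^\pm$ extend holomorphically to $\widehat\C$. For $P,Q\in d\Z$,
\begin{equation}\label{shift}
\Psi^\pm(w;a+i\pi P,b+i\pi Q)=e^{\mp\kappa(Pb-Qa)}\,D^\pm_{P,Q}\Psi^\pm(w;a,b).
\end{equation}
Moreover $\sum_k\Psi^+(\hat w)(k)\,\Psi^-(\hat w)(k)=1$.
\end{prop}

\noindent Put $\opa\psi(k)=\gamma(k)\psi(-k)$ and $\opb\psi(k)=N^{-1/2}\sum_j\gamma(k-j)\psi(j)$.

\begin{prop}\label{sym} There is a constant $\nu\neq0$ such that, on $\widehat\C$,
\begin{align*}
\opa\Psi^+(w;a,b)&=(-1)^p\,e^{\mu a}\ \Psi^-\bigl(1/w;\,-a,\,b-a-i\pi\bigr),\\
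\opb\Psi^+(w;a,b)&=\nu\,(-1)^q\,e^{\mu b}\ \Psi^-\bigl(w/(w-1);\,a-b+i\pi,\,-b\bigr).
\end{align*}
\end{prop}

\begin{prop}\label{pent} Let $\hat w^0,\dots,\hat w^4\in\widehat\C$ lie over the moduli of five distinct points of $\C P^1$ and satisfy {\rm(\ref{five})}. With $\Psi_i=\Psi^+(\hat w^i)$,
$$\Psi_1(k)\Psi_3(k')=\sum_{t\in\Z/N}\zeta^{(k-t)(k'-t)}\,\Psi_0(k-t)\Psi_2(t)\Psi_4(k'-t).$$
\end{prop}

A {\it state} $s$ labels the faces of $T$ by elements of $\Z/N$. Write $s_i=s(F_i)$, and let $\delta$ be the Kronecker symbol mod $N$. We define tensors
$$\mathsf T_\pm[\psi](s)=\delta(s_0-s_1+s_2)\ \zeta^{\mp s_0(s_2-s_3)}\ \psi(s_2-s_3),$$
and the {\it basic state sum}
$$\Ss_N(\Tt)=\sum_s\prod_\Delta\mathsf T_*[\Psi^*(\hat w_\Delta)](s).$$

\section{Link-framing and the level}\label{level}

In this section charges are real, and neither $N$ nor $\rho$ plays a role.

\subsection{Generalities on Chern--Simons invariants}

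For matrix valued forms put $\langle A\wedge B\rangle=-\mathrm{tr}(A\wedge B)/8\pi^2$. Let $\nabla$ be a linear connection on $TW$. Choose a compact oriented $4$-manifold $X$ bounded by $W$, and a connection on $TX$, with curvature $F$, which near $W$ is the product of $\nabla$ with the trivial connection. By the signature theorem and the additivity of the signature,
$$\cs(\nabla)=\int_X\langle F\wedge F\rangle-3\,\mathrm{sign}(X)\ \in\R$$
depends only on $\nabla$; compare \cite{At}. It is invariant under automorphisms of $TW$ homotopic to the identity.

For two connections put $B=\nabla_1-\nabla_0$ and $\tau(\nabla_0,\nabla_1)=2\int_0^1\langle B\wedge F_t\rangle dt$, where $F_t$ is the curvature of $\nabla_0+tB$. We have the standard formulas
\begin{gather}
\cs(\nabla_1)-\cs(\nabla_0)=\int_W\tau(\nabla_0,\nabla_1),\label{tr}\\
\dot\tau=2\langle\dot\nabla_1\wedge F_1\rangle-2\langle\dot\nabla_0\wedge F_0\rangle-d\langle B\wedge(\dot\nabla_0+\dot\nabla_1)\rangle .\label{var}
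\end{gather}
We will often use the {\it reflection principle}: if a region has an orientation reversing diffeomorphism which preserves all the connections involved, then these $3$-forms have integral zero over it.

\subsection{Connections adapted to a charge}

\noindent{\bf Blocks.} Truncate the vertices and the edges of a tetrahedron. The result is a manifold with corners $\Pi$, which we call a {\it block}. Its faces are four hexagonal {\it walls} in the original faces, four hexagonal {\it caps} at the vertices, and six {\it rectangles} at the edges. Fix an $S_4$-invariant metric on $\Pi$ which is a product near every face and is Euclidean on the rectangles.

Let $\Sigma$ be the union of the caps and the rectangles. Let $P$ be the plane field along $\Sigma$ which is tangent to the caps and, on each rectangle, normal to the direction of the removed edge. A connection along $\Sigma$ is {\it good} if it is metric and flat, preserves $P$, and is the Levi-Civita connection near the walls. Two good connections differ by a closed $\mathfrak{so}(P)$-valued form which vanishes near $\partial\Sigma$.

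Cross a rectangle along an arc tangent to $P$. Relative to a parallel frame, the tangent vector of the arc turns through a total {\it angle}, which we count positively towards the removed edge. By Gauss--Bonnet, six real numbers are the angles of a good connection if and only if the three at each cap add up to $\pi$. (For the signs, think of a Euclidean triangle with its corners cut off along circular arcs.) Fix an $S_4$-invariant metric connection $\nabla^\Pi$ on $\Pi$ which is Levi-Civita near the walls, and good along $\Sigma$ with all angles $\pi/3$.

\medskip

\noindent{\bf Decomposition of $W$.} Take a block $\Pi_\Delta$ for each tetrahedron of $T$. Join adjacent blocks by {\it slabs}, that is, products of a wall with an interval. The union $Y\subset W$ of blocks and slabs is the complement of a regular neighbourhood of the $1$-skeleton. That neighbourhood consists of a ball for each vertex and a tube $D_e\times[0,1]$ for each edge $e$. Away from the vertices it is foliated by the concentric spheres and by the discs $D_e\times\{t\}$. The tangent planes to the leaves extend $P$.

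Choose a thin tubular neighbourhood $U$ of $L$, with positively oriented cylindrical coordinates $(s,r,\varphi)$ which induce the framing and in which the leaves are invariant under the group $O(2)$ acting on $\varphi$. Let $\Ff$ be the closure of $W\setminus(Y\cup U)$. Extend the metric of $Y$ to $W$ so that it is $O(2)$-invariant on $U$. Choose an $O(2)$-invariant metric connection $\nabla^U$ on $U$ for which $P$ and the direction of $\partial_\varphi$ are parallel along $\partial U$. These conditions determine $\nabla^U$ along $\partial U$, where it is flat.

\begin{defi}{\rm A metric connection $\nabla$ on $TW$ is {\it adapted} to the charge $c$ if it is Levi-Civita on the slabs and near the walls, if on $\Ff$ it is flat and preserves $P$, and if its angles in each block are the numbers $\pi c(e)$.}
\end{defi}

Adapted connections exist. Indeed, $\Ff$ is obtained from a collar of $\partial Y$ by attaching $2$-handles with cores $D_e$, $e\notin H$. A flat connection on $P=TD_e$ extends from $\partial D_e$ to $D_e$ when its total angle is $2\pi$, and here the total angle is $\pi\chi_e=2\pi$. For $e\in H$ the total angle is $0$. Hence $\nabla-\nabla^U$ is a closed form on $\partial U$ with zero periods on the meridians. The connections adapted to the various charges form a convex set. Put
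$$\eta=\cs(\nabla)-\sum_\Delta\int_{\Pi_\Delta}\tau(\nabla^\Pi,\nabla)-\int_U\tau(\nabla^U,\nabla).$$

\begin{defi}{\rm The {\it level} of an ordered charged triangulation is
$$\vartheta=\frac1{12}\sum_\Delta*\,(2c_0-2c_1+1)\ -\ \eta .$$}
\end{defi}

\begin{prop}\label{dlevel} The number $\eta$ depends only on $(T,H,c)$ and the framing of $L$. On the affine space of charges,
\begin{equation}\label{dth}
d\vartheta=\frac12\sum_\Delta*\,(c_1\,dc_0-c_0\,dc_1).
\end{equation}
\end{prop}

\Dim The ordering is not used in $\eta$, because $\nabla^\Pi$ is $S_4$-invariant. By the uniqueness of regular and tubular neighbourhoods, any two systems of choices with the same framing are joined by a path, up to a diffeomorphism. Along the path we may keep $Y$ and the coordinates on $U$ fixed. We may also keep the metric and $P$ fixed, by conjugating with a path of automorphisms of $TW$ which are trivial on $Y$ and $O(2)$-equivariant on $U$. So it suffices to let $c$, $\nabla$ and $\nabla^U$ vary.

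Write $B=\nabla-\nabla^\Pi$ on the blocks and $B=\nabla-\nabla^U$ on $U$. The curvature of $\nabla$ vanishes on $\Ff$, and $\dot\nabla$ vanishes on the slabs. So (\ref{tr}) and (\ref{var}) give
$$\dot\eta=\sum_\Delta\int_{\Sigma_\Delta}\langle B\wedge\dot B\rangle+\int_{\partial U}\langle B\wedge\dot B\rangle+2\int_U\langle\dot\nabla^U\wedge F^U\rangle .$$
The last term is zero by the reflection principle. In the middle term, $B$ and $\dot B$ are closed and have zero meridian periods. On each torus, or on the double cover which orients $P$, both are cohomologous to multiples of $ds$. So this term is zero too.

The integral over $\Sigma_\Delta$ depends only on the classes of $B$ and $\dot B$ relative to $\partial\Sigma_\Delta$. We may therefore take both forms, on each rectangle, to be multiples of one form pulled back from a side in a cap. Then the rectangles contribute nothing.

On a cap write $B=\alpha I$, where $I$ is the rotation of $P$ by $\pi/2$. Then $\langle B\wedge\dot B\rangle=\alpha\wedge\dot\alpha/4\pi^2$. Put $\delta_j=c_j-1/3$. Up to a common sign, $\alpha$ has integral $\pi\delta_j$ on the side of type $j$. The boundary orientation of the cap meets the types in the cyclic order $0,1,2$ if $*=1$, and in the opposite order if $*=-1$. By Stokes,
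$$\int_{\rm cap}\alpha\wedge\dot\alpha=*\,\frac{\pi^2}2(\delta_0\dot\delta_1-\delta_1\dot\delta_0).$$
There are four caps, so $\dot\eta=\frac12\sum*(\delta_0\dot\delta_1-\delta_1\dot\delta_0)$. This vanishes when $c$ is constant, and it gives (\ref{dth}). \cvd

\subsection{Transits of the level}

\begin{prop}\label{tlevel} A transit of charges in normal form preserves $\vartheta$.
\end{prop}

\Dim The right hand side of (\ref{dth}) is the same before and after the move. For the $2\to3$ move this is (\ref{bil}). For the bubble move, the terms of $\Delta^+$ and $\Delta^-$ cancel. So the change of $\vartheta$ does not depend on the charge, and we may choose a convenient one.

For the $2\to3$ move, adding real multiples of the $n_e$ at the edges through the vertices $1$ and $3$, we arrange that $c=(\frac13,\frac13,\frac13)$ on $\Delta^1$ and $\Delta^3$. We let $c$ transit to $\frac23$ on the new edge and its opposite edges, and to $\frac16$ on the other edges of the new tetrahedra. The new edge has types $2,1,2$ in $\Delta^0,\Delta^2,\Delta^4$. So the local terms of $\vartheta$ are $\frac1{12}+\frac1{12}$ before the move and $\frac1{12}+0+\frac1{12}$ after it. For the bubble move we take $c^+=c^-=(0,0,1)$, and the two local terms cancel. It remains to show that $\eta$ does not change.

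We first find a ball with corners $K\subset W$ which carries both decompositions and has a reflection $\iota$ preserving both, together with their charges.

For the $2\to3$ move, $K$ is the bipyramid with its vertices and edges truncated. It is the union of two blocks and a slab. It is also the union of three blocks, three slabs and a tube. The reflection exchanges the vertices $1$ and $3$.

For the bubble move, let $e=02$ and consider the middle third of the slab at the face $012$. It meets $\partial D_e$ in an arc. Choose a smooth disc $D'\subset D_e$ which misses $U$, and which meets $\partial D_e$ in the complement of that arc. Let $K$ be the union of this middle third and the closure of $(D_e\setminus D')\times[0,1]$. Then $K$ is a triangular pillow with its vertices and edges truncated, and $L$ crosses it in an unknotted arc. So $K$ is also the union of the two new blocks, three slabs, three tubes and a ball. After the move the tube of $e$ is $D'\times[0,1]$. The reflection exchanges the two walls of $K$, and acts on $U\cap K$ by $\varphi\mapsto-\varphi$.

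In both cases $\partial K$ consists of walls, faces tangent to $P$, and rectangles. The total angle across each rectangle is the same for the two decompositions. This is the transit condition; for the rectangle along $\partial D'$, both angles are $2\pi$ by Gauss--Bonnet.

By averaging, choose $\iota$-invariant metrics and adapted connections $\nabla$, $\nabla'$ on $K$ for the two decompositions. Identify the two metrics along $\partial K$ by an $\iota$-invariant automorphism preserving $P$. On $\partial K\cap\Ff$ the two connections then differ by a closed form with zero integral across every rectangle. This form is $d\phi$, where $\phi$ is an $\iota$-invariant section of $\mathfrak{so}(P)$ which vanishes near the walls.

Enlarge $K$ to $K^+$ by a collar along its faces other than the walls. Interpolating the metrics and $\phi$ in the collar, we extend $\nabla$ and $\nabla'$ to $\iota$-invariant adapted connections on $K^+$ which agree near $\partial K^+$. We choose $\nabla^U$ for the two decompositions so that it differs only inside $K^+$. Any adapted connection on $W$ differs from $\nabla$ on $K^+\cap\Ff$ by an exact form of the same kind. Hence $\nabla$ extends to an adapted connection on $W$, and we extend $\nabla'$ by the same connection.

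Now apply the reflection principle. By (\ref{tr}), $\cs(\nabla)=\cs(\nabla')$. For each decomposition, the terms of $\eta$ given by the blocks in $K$ add up to zero, and so does the term given by $U\cap K^+$. All the other terms agree. \cvd

\begin{lem}\label{twist} A positive twist of the framing of one component lowers $\vartheta$ by $1$.
\end{lem}

\Dim Work in a segment of $U$ inside a tube, where the metric is Euclidean and $P=\{ds=0\}$. We may assume that there
$$\nabla=\nabla^U=d-k(r)\,d\varphi\,I,$$
where $k$ goes from $0$ near the core to $1$ near $\partial U$. The new framing is given by the coordinate $\varphi-h(s)$, where $h$ increases by $2\pi$ along the segment. Up to a shear which is the identity on $P$ and on $TW/P$, the new reference connection is $\nabla^U_1=d-(k\,d\varphi+(1-k)\,dh)\,I$. Hence
$$\int\tau(\nabla^U_1,\nabla)=-\frac1{2\pi^2}\int(1-k)\,dh\wedge dk\wedge d\varphi=-1,$$
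and $\eta$ increases by $1$. \cvd

\section{QHI for framed triples $(W,L,\rho)$}\label{inv}

\subsection{The state sums}\label{main}

For a decorated triangulation put
\begin{equation}\label{Z}
Z_N(\Tt)=N^{-n_0}\ \exp\bigl(\mu\,\Ee+2\pi i\mu\,\vartheta\bigr)\ \Ss_N(\Tt).
\end{equation}
Let $w_2(\rho)\in H^2(W;\Z/2)$ be the obstruction to lifting $\rho$ to $SL(2,\C)$.

\begin{teo}\label{exist} For odd $N$, every triangulation of $(W,L)$ can be decorated. For even $N$, it can be decorated if and only if $w_2(\rho)$ is Poincar\'e dual to $[L]\in H_1(W;\Z/2)$.
\end{teo}

\begin{teo}\label{thm} Let $L$ be a non-empty framed link in $W$, and let $N\geq1$. The number $Z_N(\Tt)$ depends only on the class of the decoration. The unordered list of its values on all classes is an invariant of $(W,L,\rho)$. For odd $N$, so is its value on the class $[c]=0$.
\end{teo}

\noindent We define $Z_N(W,L,\rho)\in\C$ as the value on the class $[c]=0$ if $N$ is odd, and as the sum over all classes if $N$ is even.

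For odd $N$ put $\Rog(\Tt)=\sum_\Delta*\,\Rog(w;l_0,-l_1)$, taking limits from above on the cuts. This is the simplicial formula for the Cheeger--Chern--Simons invariant of $\rho$ \cite{N2,Z}. Write $\equiv$ for equality up to a $2N$-th root of unity.

\begin{teo}\label{comp} Let $N\geq3$ be odd and $[c]=0$. The fractional part $\vartheta_0$ of $\vartheta$ is an invariant, and so is the representative $\Rog_0$ of $\Rog(\Tt)$ mod $\pi^2/2$ with real part in $[0,\pi^2/2)$. The complex number
$$\widehat H_N(W,L,\rho)=\exp\bigl(-2\pi i\mu\,\vartheta_0-2i\kappa\,\Rog_0/\pi\bigr)\ Z_N(W,L,\rho)$$
is an invariant of the framed triple, and $\widehat H_N(W,L,\rho)\equiv H_N(W,L,\rho)$.
\end{teo}

\subsection{Existence of decorations}

We prove Theorem \ref{exist}. The odd case is Prop.~\ref{neu} (3), so let $N$ be even.

Choose a cocycle inducing $u$, and lift its values to matrices $z_{ij}\in SL(2,\C)$. Then $z_{ij}z_{jk}=(-1)^{\sigma(ijk)}z_{ik}$, where $\sigma$ represents $w_2(\rho)$. We may take $\lambda_e$ to be a logarithm of the upper right entry of $z_e$. Put $\sigma_i=\sigma(F_i)$. Computing the determinants $[ij]$ from the vertex $0$, we see that an integral charge gives a decoration exactly when, in every tetrahedron,
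$$c_0=\sigma_2+\sigma_3,\qquad c_1=\sigma_0+\sigma_3\pmod 2 .$$
Choose integer triples $c^0$ with sum $1$ and these parities, and put
$$o(e)=\frac12\Bigl(\chi_e-\sum_{\Delta\ni e}c^0(e)\Bigr).$$
This is an integer by (\ref{edge}). Its sum at each vertex is zero, because a triangulated sphere with $V$ vertices has $2V-4$ triangles. A decoration exists if and only if $o\in\partial J$. By Prop.~\ref{neu} (2), this holds if and only if $o$ pairs to zero with every mod $2$ cocycle $k$.

Give $k$ values in $\{0,1\}$. In each tetrahedron let $K_j$ be its sum over the edges of type $j$, and put $(\alpha,\beta,\varepsilon)=(k_{01},k_{12},k_{23})$. Then
$$\langle k,o\rangle=\Bigl(\sum_ek(e)-\frac12\sum_\Delta K_2\Bigr)-\sum_{e\in H}k(e)-\sum_\Delta\Bigl(c^0_0\,\frac{K_0-K_2}2+c^0_1\,\frac{K_1-K_2}2\Bigr).$$

Let $S$ be the normal surface dual to $k$. Counting its cells shows that the first bracket is the Euler characteristic of $S$ plus the number of tetrahedra with $\alpha=\beta=\varepsilon=1$. Mod $2$, the latter number is $k^3[W]$. So is the Euler characteristic $w_1(S)^2[S]$, because $W$ is orientable. Hence the first bracket is even.

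Mod $2$, the last summand is
$$(\sigma_2+\sigma_3)\,\beta(1+\alpha+\varepsilon)+(\sigma_0+\sigma_3)\,\alpha\varepsilon .$$
Since $\sigma_1=\sigma_0+\sigma_2+\sigma_3$, this equals $\sigma_3\varepsilon$ plus the coboundary of the $2$-cochain $ijm\mapsto\sigma(ijm)(1+k_{ij})k_{jm}$. Therefore $\langle k,o\rangle=k(L)+(\sigma\cup k)[W]$ mod $2$, which proves the theorem. \cvd

\subsection{Invariance of the state sums}

\begin{lem}\label{order} $Z_N(\Tt)$ does not depend on the ordering of the vertices.
\end{lem}

\Dim It suffices to exchange two consecutive vertices $v,v'$. Primes denote the new data. In a face which contains both, they are the first two or the last two vertices. On each side of such a face, where it has sign $\epsilon$, apply respectively the kernel
$$\delta(s+s')\gamma(s)^{-\epsilon}\qquad\text{or}\qquad N^{-1/2}\gamma(s-s')^{-\epsilon}.$$
The kernels for $\epsilon=\pm1$ are symmetric and mutually inverse, so $\Ss_N$ does not change.

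Take a positive tetrahedron containing $v$ and $v'$. If they are $01$, the first kernel acts on $F_2,F_3$, and $F_0,F_1$ are exchanged. If they are $23$, the second kernel acts on $F_0,F_1$, and $F_2,F_3$ are exchanged. If they are $12$, the first kernel acts on $F_0$, the second on $F_3$, and $F_1,F_2$ are exchanged. Using $\gamma(k+j)=\gamma(k)\gamma(j)\zeta^{kj}$, one finds that $\mathsf T_+[\psi]$ becomes $\mathsf T_-[\opa\psi]$ in the first two cases, and $\mathsf T_-[\opb\psi]$ in the third.

The new point $\hat w'_\Delta$ is the one on the right hand side of the corresponding formula of Prop.~\ref{sym}. For a negative tetrahedron, apply this to the new ordering and invert. In all cases the old tensor becomes the new one times the factor in the following table. The last column is the change of the local term of $\vartheta$.
$$\begin{array}{c|c|c|c}
vv'&\text{factor}&\text{exponent}&\text{change in }\vartheta\\ \hline
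01,\ 23&(-1)^pe^{\mu a}&a=\Lambda_2'-\Lambda_2-*i\pi c_0&-*c_0/2\\
12&\nu^*(-1)^qe^{\mu b}&b=\Lambda_2'-\Lambda_2+*i\pi c_1&*(c_1/2-1/3)
\end{array}$$

Count with signs the faces in which $v,v'$ are the first two vertices. The total is zero. A tetrahedron contributes $*$ if $vv'=12$, and $0$ otherwise. Hence $\sum*=0$ over the second row, so the powers of $\nu$ and the terms $*/3$ cancel.

The sign $(-1)^p$ or $(-1)^q$ equals $\exp(*l(e)-i\pi c(e))/w(e)^*$, where $e$ is the edge $vv'$ of the tetrahedron. By (\ref{edge}), the product of these signs around each such edge is $e^{-i\pi\chi_e}=1$. By (\ref{E}) we conclude that
$$\Ss_N=\Ss_N'\,\exp\bigl(\mu(\Ee'-\Ee)+2\pi i\mu(\vartheta'-\vartheta)\bigr),$$
as required. \cvd

\begin{lem}\label{gauge} $Z_N(\Tt)$ is invariant under elementary changes.
\end{lem}

\Dim By Lemma \ref{order} we may assume that $e=01$ in every tetrahedron containing it. Put $Q=r+r'$. In these tetrahedra the change (\ref{elem}) fixes $a$ and adds $i\pi Q$ to $b$. By (\ref{shift}), each tensor is multiplied by
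$$e^{*\kappa Qa}\ \zeta^{*Q(N+1)(s_2-s_3)/2}.$$
The faces containing $e$ are $F_2$ and $F_3$, so $\sum*(s_2-s_3)=0$. By (\ref{edge}), $\sum*a=-i\pi\chi_e$. Thus $\Ss_N$ is multiplied by $e^{-i\pi\kappa Q\chi_e}$.

By (\ref{E}), $\Ee$ changes by $-i\pi r\chi_e$. By (\ref{dth}), $\vartheta$ changes by $-r'\chi_e/2$. The total factor is
$$\exp\bigl(-i\pi\chi_eQ(\kappa+\mu)\bigr)=\exp\bigl(-i\pi\chi_eQ(N+3)/2\bigr).$$
It equals $1$, because $\chi_e$ and $Q(N+3)$ are even. \cvd

\begin{lem}\label{trans} $Z_N(\Tt)$ is invariant under transits.
\end{lem}

\Dim We may assume that the transit is in normal form. Then $\vartheta$ is preserved by Prop.~\ref{tlevel}. The first sum in (\ref{E}) is preserved by (\ref{bil}), or by the cancellation of the terms of $\Delta^\pm$.

For the $2\to3$ move, write $s_{ijk}$ for the state of the face $ijk$, and put
$$k=s_{124}+s_{014}-s_{023},\qquad k'=s_{014}-s_{012},\qquad t=s_{014}-s_{013}.$$
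The contractions of the two old tensors and of the three new ones are the two sides of Prop.~\ref{pent}, both multiplied by
$$\delta(s_{034}-s_{234}-s_{124}-s_{014})\,\zeta^{-s_{234}k-s_{124}k'}.$$

For the bubble move, let $s_3,s_3'$ be the states of the two outer faces. Summing over the three inner faces gives $N\delta(s_3-s_3')\sum_k\Psi^+(k)\Psi^-(k)$. This is $N\delta(s_3-s_3')$ by Prop.~\ref{hol}, and the factor $N$ is cancelled by $N^{-n_0}$. \cvd

\noindent{\it Proof of Theorem \ref{thm}.} The first claim is Lemma \ref{gauge}. By Lemmas \ref{classes} and \ref{trans}, a move along which the vertex map extends preserves the list of values. For odd $N$ it also preserves the class $[c]=0$.

By Lemma \ref{vertex} we can therefore replace the value of $u$ at one vertex by a generic one. Doing this at each vertex in turn, we can replace $u$ by any generic vertex map. So the list does not depend on $u$. Finally, join two triangulations by a sequence of moves as in Prop.~\ref{conn}, and choose generic vectors at all the vertices which occur. Since every edge has distinct endpoints, this gives a vertex map at every step. \cvd

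\noindent{\it Proof of Theorem \ref{comp}.} Let $N\geq1$ be odd. Apply (\ref{shift}) at the point $(w;l_0,-l_1)$, with $(P,Q)=(-*c_0,*c_1)$. The exponential prefactors multiply to $e^{-\kappa\Ee}$. Hence
\begin{equation}\label{cmp}
Z_N(\Tt)=\exp\bigl(2\pi i\mu\vartheta+2i\kappa\Rog(\Tt)/\pi\bigr)\cdot N^{-n_0}e^{\frac{N-1}{2N}\Ee}\sum_s\prod_\Delta\mathsf T_*\bigl[D^*_{P,Q}D^*_{p,q}\psi_w^*\bigr](s),
\end{equation}
where $p,q$ now belong to $(w;l_0,-l_1)$.

We compare the factor after the dot with the state sum of \cite[Def.~3.2, Th.~4.14]{BB1}. There we use the $N$-th roots $w_j'=\pm e^{l_j/N}$ of the moduli which are prescribed by the flattening, as in \cite{BB2}. First,
$$e^{\frac{N-1}{2N}\Ee}=\pm\prod_\Delta\bigl((w_0')^{-c_1}(w_1')^{c_0}\bigr)^{(N-1)/2},$$
which is the product of the scalar factors in that definition. Next, the four matrix indices of \cite{BB1} are $s_3,s_1,s_2,s_0$. Up to a $2N$-th root of unity independent of $s$, its charged matrix is
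$$\prod_{i=0}^3\gamma(s_i)^{-(-1)^i*}\ \cdot\ \mathsf T_*\bigl[D^*_{P,Q}D^*_{p,q}\psi^*_w\bigr](s).$$
Indeed, $D^*_{p,q}$ changes the principal roots into $w_0'$ and $1/w_1'$, because $g_+(\zeta x)^N=g_+(x)^Ny^N/(1-\zeta x)^N$. The operator $D^*_{P,Q}$ is the shift by the half charges. The Gaussians cancel on each face. So for $N\geq3$ the factor after the dot is $\equiv H_N(W,L,\rho)$.

The level changes only by integers in the proof of Theorem \ref{thm}. It changes by $-r'\chi_e/2$ in Lemma \ref{gauge}, and not at all in a normal transit. In Lemma \ref{order} it changes by half of a sum of terms $\pm c(e)$, which has the parity of a sum of numbers $\chi_e$. Hence $\vartheta_0$ is an invariant. For $N=1$, formula (\ref{cmp}) reads $Z_1=\pm\exp(2\pi i\vartheta+2i\Rog(\Tt)/\pi)$. So $\Rog_0$ is an invariant too, and therefore so is $\widehat H_N$.

For odd $N$ the numbers $N\kappa$ and $N\mu$ are integers. Thus replacing $\vartheta$ and $\Rog(\Tt)$ by $\vartheta_0$ and $\Rog_0$ in (\ref{cmp}) only introduces a $2N$-th root of unity. \cvd

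\subsection{Complements on the QHI}

\noindent{\bf Framing.} By Lemma \ref{twist}, a positive twist multiplies $Z_N$ and $\widehat H_N$ by $\zeta^{-(N^2-1)/4}$. Suppose that every component of $L$ is rationally null-homologous, and let $f(L)$ be the sum of the rational self-linking numbers. Then $e^{2\pi i\mu f(L)}Z_N(W,L,\rho)$ is an exact invariant of the {\it unframed} triple. This covers all links in rational homology spheres. The framing rule also has a consequence for the original invariants.

\begin{cor} If an embedded sphere meets $L$ transversely in exactly one point, then $Z_N(W,L,\rho)=0$ for all $N\geq2$ and all $\rho$. In particular $H_N(W,L,\rho)=0$ for all odd $N\geq3$.
\end{cor}

\Dim In a product neighbourhood of the sphere, make one full turn about the axis through the intersection point. This diffeomorphism preserves $L$ and $\rho$, and changes the framing by one twist. Since $\zeta^{(N^2-1)/4}\neq1$, the invariant vanishes. \cvd

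\noindent{\bf Duality.} The duality of \cite[Prop.~4.29]{BB1} becomes an equality:
$$Z_N(-W,L,\bar\rho)=\overline{Z_N(W,L,\rho)} .$$
To see this, conjugate $u$ and $\lambda$ and keep $c$. The signs $*$ and the level change sign, while $\Ee$ and the points $\hat w_\Delta$ are conjugated. The definitions give $\Psi^-(\bar w;\bar a,\bar b)(k)=\overline{\Psi^+(w;a,b)(-k)}$. It remains to replace each state $s$ by $-s$.

\medskip

\noindent{\bf The unknot.} Triangulate $S^3$ as the double of a tetrahedron. Let $H$ be the cycle $0123$ with the zero framing, and let $c=(0,0,1)$ on both tetrahedra. Choose $\lambda_{ij}$ with $\exp\lambda_{ij}=[ij]$ for $i<j$. This is a decoration for every $N$. We have $\Ee=0$, and $\vartheta=0$ by reflection. Prop.~\ref{hol} gives $\Ss_N=N^2$. So $Z_N=N^{-2}$ for the unknot, whatever the parity of $N$.

\begin{remark}{\rm The level is defined by an integral. Its changes are given by the explicit formulas above, but we do not give a closed combinatorial formula for it, nor do we compute $\vartheta_0$ in general. For links in $S^3$ and odd $N$, $H_N$ is the Kashaev invariant up to normalization and phase \cite{BB4}. We do not prove the analogue for even $N$, and we do not treat cusped manifolds.}
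\end{remark}

\section{Appendix: quantum dilogarithms}

For $\hat w\in\widehat\C$ put $x=(-1)^pe^{a/N}$ and $y=(-1)^qe^{b/N}$. These functions are holomorphic on $\widehat\C$. They are the principal roots of $w$ and $1-w$ multiplied by $\zeta^m$ and $\zeta^n$. The definitions give
\begin{equation}\label{rec}
(1-x\zeta^k)\,\Psi^\pm(k)=y\,\Psi^\pm(k\mp1),\qquad \Psi^+(k)\Psi^-(k)=\frac{1-w}{N(1-x\zeta^k)} .
\end{equation}
The second formula uses $g_+(t)g_-(t)=(1-t^N)/(1-t)$. Each recurrence has a one-dimensional space of solutions. We also have
\begin{equation}\label{prod}
\prod_k\psi^\pm_w(k)=(1-w)^{(N-1)/2}/g_\pm(1)^N .
\end{equation}
As $w\to0$, $\psi^\pm_w$ tends to a non-zero constant function. As $w\to1$, it tends to $\delta$. As $w\to\infty$, its norm is comparable to $|w|^{(N-1)/2N}$.

\medskip

\noindent{\it Proof of Proposition \ref{hol}.} Away from the cuts, (\ref{shift}) follows from the definition of $\Rog$ and from
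$$D^\pm_{P,Q}D^\pm_{p,q}=e^{\pm i\pi\kappa(Pq-Qp)}D^\pm_{P+p,Q+q}.$$
So it is enough to check that $\Psi^+$ is continuous across the two cuts when $p=q=0$ on the upper side.

For $w<0$, the lower side has $(p,q)=(2,0)$. The two values of $\Rog$ agree. Let $x$ be the principal root on the lower side. Then $g_+(\zeta x)=g_+(x)\,y/(1-\zeta x)$, so $\psi^+_{w+i0}(k)=\psi^+_{w-i0}(k+1)$. This is $D^+_{2,0}\psi^+_{w-i0}(k)$.

For $w>1$, the lower side has $(p,q)=(0,-2)$. The two values of $\Rog$ agree, because $\mathrm{Li}_2$ jumps by $2\pi i\log w$. Also $\psi^+_{w+i0}(k)=\zeta^{-k}\psi^+_{w-i0}(k)$, which is $D^+_{0,-2}\psi^+_{w-i0}(k)$.

The second formula in (\ref{rec}) now extends $\Psi^-$. Its sum over $k$ is $1$, since $\sum_k(1-x\zeta^k)^{-1}=N/(1-x^N)$. \cvd

\noindent{\it Proof of Proposition \ref{sym}.} In either formula, let $\hat w'$ be the point on the right hand side. Using (\ref{rec}) and $\gamma(k+1)=\xi\zeta^k\gamma(k)$, one checks that $\opa\Psi^+$ and $\opb\Psi^+$ satisfy the recurrence of $\Psi^-$, with $(x,y)$ replaced respectively by
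$$(1/x,\ \zeta^{-1/2}y/x)\qquad\text{and}\qquad(\zeta^{1/2}x/y,\ 1/y).$$
These are the roots attached to $\hat w'$. Hence $\opa\Psi^+(\hat w)=A\,\Psi^-(\hat w')$ and $\opb\Psi^+(\hat w)=B\,\Psi^-(\hat w')$, where $A$ and $B$ are holomorphic and nowhere zero. A direct computation gives
$$\opa D^+_{P,Q}=(-1)^{P(N+1)/2}D^-_{-P,Q-P}\,\opa,\qquad \opb D^+_{P,Q}=(-1)^{Q(N+1)/2}D^-_{P-Q,-Q}\,\opb .$$
So by (\ref{shift}), a shift by $(i\pi P,i\pi Q)$ multiplies $A$ by $e^{i\pi P((N+1)/2-\kappa)}=(-1)^Pe^{i\pi\mu P}$. Likewise it multiplies $B$ by $(-1)^Qe^{i\pi\mu Q}$. Therefore $A_0=(-1)^pe^{-\mu a}A$ and $B_0=(-1)^qe^{-\mu b}B$ are holomorphic functions of $w\in\C\setminus\{0,1\}$.

To compute $A_0$, take $\mathrm{Im}\,w<0$ and $p=q=0$. Then $\hat w'$ also has $p=q=0$. We have
$$\Rog(\hat w)+\Rog(\hat w')=-\tfrac{i\pi}2a,\qquad \psi_w^+(0)/\psi^-_{1/w}(0)=x^{(N-1)/2}.$$
Both are checked by differentiating (logarithmically, for the second) and letting $w\to1$. Evaluating at $k=0$ gives $A=e^{\kappa a}x^{(N-1)/2}=e^{\mu a}$. So $A_0=1$.

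To compute $B_0$, take $w$ non-real and $p=q=0$. Differentiating and letting $w\to0$ gives $\Rog(\hat w)+\Rog(\hat w')=-\frac{i\pi}2b-\frac{\pi^2}3$. Since $\opb$ and the operators $D^-_{P,Q}$ are unitary,
$$|B_0(w)|=|1-w|^{-(N-1)/2N}\ \|\psi^+_w\|\,/\,\|\psi^-_{w/(w-1)}\| .$$
By the estimates after (\ref{prod}), this is bounded near $0$, $1$ and $\infty$. So $B_0$ is a constant $\nu$ by Liouville's theorem. \cvd

For $\mathrm{Im}\,w<0$, the last computation shows that $\opb\psi_w^+$ is a constant multiple of $(1-w)^{(N-1)/2N}\psi^-_{w/(w-1)}$. By (\ref{prod}) and analytic continuation, $\prod_j\opb\psi^+_w(j)$ does not depend on $w$. Letting $w\to1$, we get
\begin{equation}\label{det}
\prod_{j\in\Z/N}\ \sum_{k\in\Z/N}\gamma(k)\psi^+_w(k)\,\zeta^{jk}=1 .
\end{equation}

\noindent{\it Proof of Proposition \ref{pent}.} The quintuples in the statement form a covering of the connected space of configurations of five points. So by analytic continuation we may assume that the points are real and increasing. Then all five moduli lie in $(0,1)$. The principal logarithms satisfy (\ref{five}), hence so do the pairs $(p_i,q_i)$ and $(m_i,n_i)$. For the points $1,t,\dots,t^4$, all five moduli tend to $1$ as $t\to\infty$.

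By (\ref{bil}), the alternating sum of the $\Rog(\hat w^i)$ does not depend on the $(p_i,q_i)$ and has zero differential. It vanishes in the limit just described, so it is zero. We can therefore drop the exponential factors.

Next we drop the operators $D^+_{p_i,q_i}$. Put $r=k-t$ and $s=k'-t$. The relations (\ref{five}) and the first formula of (\ref{bil}) give
$$rs+n_0r+n_2t+n_4s+\tfrac12\sum_{i\ \rm even}m_in_i=(r+m_0)(s+m_4)+n_1k+n_3k'+\tfrac12\sum_{i\ \rm odd}m_in_i .$$
Since $m_1=m_0+m_2$ and $m_3=m_2+m_4$, the identity reduces to the same one for the functions $\psi_i=\psi^+_{w^i}$.

Let $x_i,y_i$ be the principal roots. They satisfy $x_1=x_0x_2$, $y_1=y_0/x_4$ and $x_0x_4y_2=y_0y_4$. Put $G(r,t,s)=\zeta^{rs}\psi_0(r)\psi_2(t)\psi_4(s)$ and $F(k,k')=\sum_tG(r,t,s)$. Shifting $t$ by one gives
$$\sum_t(1-x_4\zeta^s)\,G(r-1,t,s)=\sum_t(1-x_4\zeta^{s+1})\,G(r,t-1,s+1).$$
By (\ref{rec}) this reads
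$$F(k-1,k')-\frac{x_4}{y_0}\sum_t(1-x_0\zeta^r)\,G(r,t,s)=\frac{y_4}{y_2}\sum_t(\zeta^r-x_2\zeta^k)\,G(r,t,s).$$
The terms in $\zeta^r$ cancel, and we obtain $y_1F(k-1,k')=(1-x_1\zeta^k)F(k,k')$. Symmetrically, $F$ satisfies the recurrence of $\psi_3$ in $k'$. Hence $F(k,k')=C\,\psi_1(k)\psi_3(k')$ for some scalar $C$.

Take $N\times N$ matrices $X,Y$ with $X^N=Y^N=1$ and $YX=\zeta XY$, and put $V=\xi XY$. Then $V^t=\gamma(t)X^tY^t$. Each of $X,Y,V$ has the $N$-th roots of unity as simple eigenvalues. Put $\Phi_i(M)=\sum_k\gamma(k)\psi_i(k)M^k$. Expanding the product gives
$$\Phi_4(Y)\Phi_2(V)\Phi_0(X)=\sum_{k,k'}F(k,k')\gamma(k)\gamma(k')X^kY^{k'}=C\,\Phi_1(X)\Phi_3(Y).$$
All five factors have determinant $1$ by (\ref{det}), so $C^N=1$. Now $C$ is continuous on the connected set of increasing configurations. It tends to $1$ when all the $\psi_i$ tend to $\delta$. Hence $C=1$. \cvd

\end{document}
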